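\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cost}{cost}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{The graph coloring game on planar graphs: twelve colors suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every planar graph has \emph{game coloring number} at most $12$, and hence \emph{game chromatic number} at most $12$. The best published upper bound for both parameters is $17$, due to X.~Zhu. Together with a construction of Wu and Zhu, our result shows that the largest game coloring number of a planar graph is either $11$ or $12$.
\end{abstract}
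\maketitle

\section{Introduction}

In the \emph{graph coloring game}, Alice and Bob alternately color the vertices of a finite graph $G$ from a fixed palette, with Alice starting, and both must keep the coloring proper. Alice wins if all of $G$ becomes colored. The \emph{game chromatic number} $\chi_g(G)$ is the smallest size of a palette with which she can force a win. The game was proposed for planar maps by Brams \cite{Gardner} and was rediscovered by Bodlaender \cite{Bodlaender}.

Most upper bounds on $\chi_g$ come from the \emph{graph marking game}, in which the players alternately mark vertices until none is left. The \emph{game coloring number} $\col_g(G)$ is the least $t$ for which Alice can ensure that no unmarked vertex ever has $t$ marked neighbors. We write $\col_g^B(G)$ for the same parameter when Bob starts. By following her marking strategy and using any legal color, Alice obtains $\chi_g(G)\le\col_g(G)$.

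The original problem of the subject is to determine how large these parameters can be on planar graphs. Kierstead and Trotter \cite{KT} proved that $33$ colors suffice, and Dinski and Zhu \cite{DZ} lowered this to $30$ using acyclic colorings. The bounds $19$, $18$, and $17$, all of which hold for $\col_g$, were then obtained by Zhu \cite{Zhu19}, Kierstead \cite{Kierstead}, and Zhu \cite{Zhu17}. The last of these dates from 2008 and is still the bound quoted in recent work \cite{MSZ}. In the other direction, Wu and Zhu \cite{WZ} constructed a planar graph with game coloring number at least $11$. Bradshaw \cite{Bradshaw} extended the method of Dinski and Zhu so that bounds for the marking game on bicolored subgraphs, including the planar bound, give bounds for the coloring game on the whole graph.

We will reduce the gap between the two bounds on $\col_g$ from six to one.

\begin{theorem}\label{thmMain}
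Every planar graph $G$ satisfies $\col_g(G)\le 12$ and $\col_g^B(G)\le 12$. In particular, $\chi_g(G)\le 12$.
\end{theorem}

Our strategy uses no vertex ordering. Alice maintains a weight of at most $10$ on each relevant vertex, and she moves weight around by reorienting a hypergraph formed by the faces. A move of Bob creates at most three units of excess weight, and we show that three units can always be gathered at a single vertex. There is not enough room to do this on the whole graph at once, so Alice ignores the interior of a short cycle until Bob plays there.

Several ingredients have antecedents. The debts of Section \ref{secPos} play the role of activation in \cite{Kierstead, Zhu17} and in the harmonious strategy of Kierstead and Yang \cite{KY}. The link between hypergraph orientations and partition inequalities, which underlies Section \ref{secMove}, is developed by Frank, Kir\'aly, and Kir\'aly \cite{FKK}. The exchange argument in Lemma \ref{lemSelect} is in the spirit of Haxell \cite{Haxell}. Apart from Menger's theorem, the only outside result used to prove Theorem \ref{thmMain} is a theorem of Edmonds, stated as Theorem \ref{thmEdmonds}.

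Section \ref{secPos} describes the data that Alice maintains. Section \ref{secMove} shows how she removes excess weight. Sections \ref{secOpen} and \ref{secCount} treat moves inside an ignored region. We assemble the strategy in Section \ref{secProof}, and we close with a question in Section \ref{secCon}.

\section{Positions and weights}\label{secPos}

By adding edges and three new vertices, we may assume that $G$ is a plane triangulation whose three outer vertices are marked before play begins. This can only increase the number of marked neighbors of a vertex. We write $\one_v$ and $\one_S$ for indicator vectors, and $a(S)=\sum_{v\in S}a(v)$ for a vector $a$.

A \emph{frame} is a $2$-connected induced subgraph $H$ of $G$ that contains the outer triangle and has the following two properties. First, each inner face of $H$ is bounded by a triangle or by an induced $4$-cycle. We call a face of the second kind a \emph{quadrangle}, and we call the vertices on a face its \emph{corners}. Second, each inner face is either
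\begin{itemize}
\item \emph{fresh}, meaning that no marked vertex of $G$ lies inside it, or
\item \emph{split}, meaning that it is a triangle with exactly one marked vertex inside it, and this vertex is adjacent to all three corners.
\end{itemize}
Let $A$ be the graph induced by the unmarked vertices of $H$.

Each inner triangular face gives one \emph{cell}, namely its set of corners. Each quadrangle gives six cells, one for each pair of corners, and the two cells given by opposite corners are called \emph{diagonals}. Marked vertices are deleted from all cells, and cells with different origins are regarded as distinct. Thus each non-diagonal cell is a clique of $A$, and each edge of $A$ lies in exactly two non-diagonal cells, one on each side.

A \emph{position} consists of a frame, a choice of one vertex in each nonempty cell as its \emph{head}, and a set $D(v)\subseteq N_A(v)$ for each $v\in V(A)$, called the \emph{debt} of $v$. Each debt must have one of the following forms.
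\begin{enumerate}
\item[(D1)] $D(v)$ is a clique with at most two vertices, possibly empty.
\item[(D2)] $D(v)$ is a triangle $abc$ with $v$ in its interior, and $vab$ is a fresh face. We fix such a face and call it the \emph{witness} of the debt.
\item[(D3)] $D(v)$ consists of the two neighbors of $v$ on a quadrangle. We fix such a quadrangle and say that $v$ is \emph{tied} to it. Two opposite corners of a quadrangle may not both be tied to it.
\end{enumerate}
A proper subset of a debt always has form (D1). The \emph{weight} $w(v)$ of a vertex $v\in V(A)$ is the sum of
\begin{itemize}
\item the number of marked neighbors of $v$ in $G$;
\item the number of vertices $y\in N_A(v)$ with $v\notin D(y)$;
\item the size of $D(v)$;
\item the number of cells that contain $v$ and are not headed by $v$.
\end{itemize}
A position is \emph{safe} if $w\le 10$. It is \emph{nearly safe} if it is safe or if
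\[w\le 10+2\cdot\one_u+\one_v\]
for some $u,v\in V(A)$ that are equal or adjacent. Alice will leave a safe position after each of her turns.

When a vertex of $A$ is marked, we delete it from all debts and cells and choose new heads where needed. The following is immediate from the definition of $w$.

\begin{observation}\label{obsMark}
Marking $v\in V(A)$ raises the weight of each vertex of $D(v)$ by at most one and raises no other weight.
\end{observation}

\section{Moving excess weight to a single vertex}\label{secMove}

In this section, we will show that Alice can turn a nearly safe position into a safe one with one move. Diagonals are not used here, and the word \emph{cell} will mean a non-diagonal cell. Given a partition of a set $K\subseteq V(A)$, we call an edge or a cell \emph{crossing} if it meets two different parts.

\begin{lemma}\label{lemPartition}
If $A[K]$ is connected, then every partition of $K$ into $k$ nonempty parts has at least $2k-2$ crossing cells.
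\end{lemma}
\begin{proof}
Assume $k\ge2$, and let $m$ be the number of crossing edges. Let $t$ be the number of crossing cells with three vertices in $K$. Each of these is a face of $A[K]$ and has two or three crossing edges; let $t_2$ of them have exactly two. Every other crossing cell has exactly one crossing edge. Hence the number $c$ of crossing cells satisfies $2m=3t-t_2+(c-t)$.

Consider the subgraph of the dual of $A[K]$ formed by the duals of the crossing edges. Its vertices are the $t$ triangles above and, say, $h$ other faces. Let it have $q$ components. Its faces correspond to the components left when the crossing edges are deleted from $A[K]$, so it has at least $k$ faces. Euler's formula gives $m\ge t+h+k-1-q$, and so
\[c=2m-2t+t_2\ge 2k-2+2(h-q)+t_2.\]
It remains to show that a component using none of the $h$ other faces contributes at least $2$ to $t_2$. The union of its triangles is bounded, so the boundary of this union has at least three edges. These edges are not crossing, and each of the triangles has at most one non-crossing edge, which completes the proof.
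\end{proof}

\begin{lemma}\label{lemGather}
For every edge $uv$ of $A$, there is a vertex $z\in V(A)$ and a new choice of heads that changes $w$ by $3\cdot\one_z-2\cdot\one_u-\one_v$.
\end{lemma}
\begin{proof}
Place two tokens at $u$ and one at $v$. A \emph{route} is a sequence $p_0,f_1,p_1,\dots,f_r,p_r$, with $r\ge0$, in which the $f_i$ are distinct cells, $p_{i-1}\in f_i$, and $p_i$ is the head of $f_i$. Making each $p_{i-1}$ the head of $f_i$ moves one unit of weight from $p_0$ to $p_r$. We therefore seek three cell-disjoint routes from the tokens to a common vertex.

A cell \emph{enters} $Y\subseteq V(A)$ if its head is in $Y$ and it has a vertex outside $Y$. Let $\rho(Y)$ be the number of tokens in $Y$ plus the number of cells entering $Y$. This function is submodular. By Menger's theorem, the three routes to $z$ exist unless $z$ lies in a set with $\rho\le2$. Suppose for a contradiction that every vertex lies in such a set.

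Let $W$ be the set of vertices that lie in no set with $\rho\le1$. Then $u\in W$. Let $K$ be the vertex set of the component of $A[W]$ containing $u$. If two sets with $\rho\le2$ share a vertex of $W$, then their union has $\rho\le2$ by submodularity. Hence the maximal sets with $\rho\le2$ that meet $K$, say $Y_1,\dots,Y_k$, induce a partition of $K$. Let $c$ be its number of crossing cells. We call the crossing cells and the three tokens \emph{items}, and we regard a cell as located at its head. We will show that nearly every item accounts for its own unit of $\sum_i\rho(Y_i)$. An item located in $K\cap Y_i$ is itself counted by $\rho(Y_i)$.

A vertex $y\notin K$ with a neighbor in $K$ is not in $W$. It thus lies in a set with $\rho\le1$, and this set avoids $K$. Consequently,
\begin{equation}\label{eqOne}
\text{among all tokens and all cells meeting $K$, at most one is located at $y$.}
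\end{equation}
Each edge of $A$ leaving $K$ lies in two cells, and each cell contains at most two such edges. These edges and their cells therefore form disjoint paths and cycles, and the paths end in cells of size two. Give each path and cycle a direction.

For an item located at $y\notin K$, we define a walk in this direction. The walk starts at the edge $uv$ if the item is a token, and at the edge following the item if it is a cell. It passes through crossing cells, which does not change the end $y$ of the current edge outside $K$. When it reaches a non-crossing cell, the head of this cell is not $y$, by (\ref{eqOne}). If the head is in $K$, the walk stops. Otherwise the head is the outer end of the next edge, and we continue with this vertex in place of $y$.

At every stage, either the original item or a non-crossing cell is located at the outer end of the current edge. By (\ref{eqOne}), a walk therefore never reaches the starting edge of another walk, and so different walks use different non-crossing cells. For the same reason, a walk can return to its own starting edge only if it has met no non-crossing cell. In that case it has gone once around $y$, and every cell containing $y$ is crossing. Let $E$ be the set of such vertices $y$. Each of them carries just one item.

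Every other walk stops at a vertex of some $K\cap Y_i$, and its non-crossing cells form a route from the location of the item to that vertex. If the item is a cell, we prepend it to the route, starting from one of its vertices in $K\setminus Y_i$. Now either the item is a token in $Y_i$, or some cell of the route enters $Y_i$. All these contributions are distinct, so
\[2k\ge\sum_i\rho(Y_i)\ge c+3-|E|.\]
However, adding the vertices of $E$ to our partition as singleton parts creates no new crossing cell. Lemma \ref{lemPartition} then gives $c\ge 2(k+|E|)-2$, a contradiction.
\end{proof}

\begin{corollary}\label{corReply}
From a nearly safe position in which $A$ is nonempty, Alice can reach a safe position by marking one vertex.
\end{corollary}
\begin{proof}
By Lemma \ref{lemGather}, we may assume that $w\le 10+3\cdot\one_z$ for some $z\in V(A)$. If $D(z)$ is empty, Alice marks $z$, and Observation \ref{obsMark} applies. Otherwise, she deletes a vertex $y$ from $D(z)$. Now $w\le10+2\cdot\one_z+\one_y$, so the position is again nearly safe, and she repeats the procedure. It ends because the total size of the debts decreases.
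\end{proof}

\section{Opening a face}\label{secOpen}

In this section, we will enlarge the frame after a move inside one of its faces. We need two tools. The first is a standard consequence of the theory of base polyhedra of Edmonds \cite{Edmonds}; see also \cite[Chapters 44 and 46]{Schrijver}.

\begin{theorem}\label{thmEdmonds}
Let $g_1,\dots,g_m$ be integer-valued supermodular functions on the subsets of a finite set $V$, with $g_i(\emptyset)=0$. Let $a\in\mathbb Z^V$ satisfy $\sum_i g_i(S)\le a(S)$ for all $S\subseteq V$. Then there are $a_1,\dots,a_m\in\mathbb Z^V$ with $\sum_i a_i\le a$ such that $a_i(V)=g_i(V)$ and $a_i(S)\ge g_i(S)$ for all $i$ and $S$.
\end{theorem}

The possible debts of a vertex do not form a matroid, so Theorem \ref{thmEdmonds} does not apply to them directly. Our second tool deals with this. Let $Y\subseteq V$. For each $y\in Y$, suppose we are given a set $N(y)\subseteq V\setminus\{y\}$ and a family $\mathcal F_y$ of subsets of $N(y)$ that is closed under taking subsets and contains every subset of size at most one. For $P\subseteq N(y)$, let $r_y(P)$ be the largest size of a member of $\mathcal F_y$ contained in $P$. Call $P$ \emph{tame} if these members are the independent sets of a matroid. Subsets of tame sets are tame. Define
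\[\tau_y(S)=\begin{cases}r_y(S\cap N(y))&\text{if $S\cap N(y)$ is tame,}\\ 1&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lemSelect}
Let $g$ be an integer-valued supermodular function with $g(S)\le\sum_{y\in Y\setminus S}\tau_y(S)$ for all $S\subseteq V$. Then there are matroids $M_y$ on the sets $N(y)$, with all independent sets in $\mathcal F_y$, such that
\[g(S)\le\sum_{y\in Y\setminus S}c_y(S)\qquad\text{for all }S\subseteq V,\]
where $c_y(S)$ is the rank of $S\cap N(y)$ in $M_y$.
\end{lemma}
\begin{proof}
We give each $y$ a \emph{mode}, which specifies $M_y$. The mode is either the symbol $*$, for which $c_y(S)=\min\{1,|S\cap N(y)|\}$, or a tame set $P$, for which $c_y(S)=r_y(S\cap P)$. For every choice of modes, the function
\[f(S)=g(S)-\sum_{y\in Y\setminus S}c_y(S)\]
is supermodular. Let $\mu$ be the least possible value of $\max_S f(S)$, and suppose that $\mu>0$. We consider only choices of modes attaining $\mu$, and we call $S$ \emph{critical} if $f(S)=\mu$. Critical sets are closed under union and intersection.

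For a critical set $T$, a \emph{$T$-step} is a change to another such choice of modes with the following properties.
\begin{enumerate}
\item[(i)] No value $c_y(X)$ with $X\subseteq T$ decreases.
\item[(ii)] If $y$ had a nonempty mode $P\subseteq T$, then either it keeps this mode, or afterwards $c_y(X)\ge\tau_y(X)$ for all $X\subseteq T$.
\item[(iii)] If $S$ is critical afterwards, then $S\cap T$ was critical before.
\end{enumerate}
A sequence of $T$-steps is a $T$-step. Also, a $T'$-step for a critical set $T'\supseteq T$ is a $T$-step.

We claim that for each critical $T$, some $T$-step makes $T$ non-critical. This gives a contradiction. Indeed, applying the claim to the smallest critical set makes the smallest critical set strictly larger, by (iii), and this cannot be repeated forever.

We prove the claim by induction on $|V\setminus T|$. Since $f(T)>0$, some $y\in Y\setminus T$ has $c_y(T)<\tau_y(T)$. By (i), it suffices to find a $T$-step that raises $c_y(T)$.

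Suppose first that $y$ has mode $*$. Then $\tau_y(T)\ge2$, so $P=T\cap N(y)$ is tame, and we give $y$ the mode $P$. This raises $f(S)$ only when $y\notin S$ and $S$ meets $N(y)$ but not $P$, and it then raises $f(S)$ by one. For such an $S$, the old term of $y$ makes the supermodular inequality for $S$ and $T$ strict, so before the change we had
\[f(S)\le f(S\cap T)+f(S\cup T)-f(T)-1\le f(S\cap T)-1.\]
Hence the change is a $T$-step.

Suppose next that $y$ has a mode $P\subseteq T$. If $P$ is empty, we change the mode to $*$. Otherwise $\tau_y(T)\ge2$, and we change it to $T\cap N(y)$. No value of $f$ rises, and again we have a $T$-step.

Finally, suppose that $y$ has a mode $P\not\subseteq T$. We proceed as follows, stopping at once if $T$ ceases to be critical. If some critical set contains $T\cup P$, let $T'$ be the smallest one, and apply the induction hypothesis to $T'$. If $T$ is still critical, then $y$ has kept its mode, by (i) and (ii). By (iii), every critical set containing $T\cup P$ now strictly contains $T'$. After finitely many repetitions, no critical set contains $T\cup P$, so some $p\in P\setminus T$ lies in no critical set.

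Now delete $p$ from $P$. This raises $f$ by at most one, and only on sets containing $p$. If such a set $S$ becomes critical, then previously $f(S)=\mu-1$ and $f(S\cup T)\le\mu-1$, so $S\cap T$ was critical. Thus the deletion is a $T$-step. Continuing in this way, we reach the case $P\subseteq T$.
\end{proof}

A \emph{budget} for a triangular face assigns the numbers $1,2,2$ to its corners in some order. A budget for a quadrangle assigns numbers from $\{1,2,3\}$ to its corners so that the total is $9$ and each pair of opposite corners receives at least $4$.

\begin{lemma}\label{lemOpen}
Let $C$ bound a fresh face that is not a witness, let $b$ be a budget for it, and let $w_0$ be the weight function computed without the cells of this face. Suppose that a vertex $x$ inside $C$ is then marked. There is a new position, whose frame differs from the old one only inside $C$, in which each new vertex of $A$ has weight at most $10$, each unmarked corner $c$ has weight at most $w_0(c)+b(c)$, and no other weight has risen.
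\end{lemma}
\begin{proof}
We work only in the closed disk bounded by $C$. We treat marked corners as unmarked vertices with empty debts, since by Observation \ref{obsMark} we may mark them again at the end. We use induction on the number of vertices inside $C$.

If $C$ is a triangle and $x$ is adjacent to all its corners, we declare the face split and let the corner with budget $1$ be the head of its cell. Assume from now on that this is not the case.

\emph{The new frame.} Start with the part of $G$ in the closed disk, and delete every vertex lying inside a triangle of this graph other than $C$. Then, as long as some induced $4$-cycle has a remaining vertex in its interior but does not have $x$ in its interior, delete the vertices inside it. Call the resulting graph $B$. Its inner faces are triangles and quadrangles, and every triangle of $B$ other than $C$ bounds a face.

If $x\in V(B)$, put $N_x=N_B(x)$. Otherwise $x$ lies inside a triangular face $T\ne C$ of $B$, and we put $N_x=V(T)$. In this second case we count $x$, for the moment, as a marked neighbor of all three corners of $T$. All inner faces other than $T$ are fresh.

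\emph{The permitted debts.} Let $V=V(B)\setminus\{x\}$ and $N(y)=N_B(y)\setminus\{x\}$. Let $Z$ be the set of corners tied to the old face $C$, and let $Y=(V\setminus V(C))\cup Z$. We will choose new debts for the vertices of $Y$.

The common neighbors in $B$ of two nonadjacent vertices $u,v\in V$ have a natural order $z_1,\dots,z_n$, in which the cycle $uz_ivz_j$ encloses exactly those listed between $z_i$ and $z_j$. A quadrangle with diagonal $\{u,v\}$ has the form $uz_ivz_{i+1}$. For each such diagonal, we \emph{designate} at most one of $z_i,z_{i+1}$. If one of them is in $Z$ and has $u,v$ as its neighbors on $C$, we designate it. Otherwise we designate one that differs from $z_1$, $z_n$, and $x$, if there is one.

For $y\in Y$, let $\mathcal F_y$ consist of the cliques of size at most two in $N(y)$ and the diagonals for which $y$ is designated. If $B=K_4$ and $y$ is its inner vertex, we also include $V(C)$, with a face other than $T$ as its witness. Any choice of sets $D(y)\in\mathcal F_y$ obeys (D1)--(D3).

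\emph{The weights.} Given heads for the cells of $B$ and debts for $Y$, the following vector records the weight of each new vertex and the increase over $w_0$ at each corner:
\begin{equation}\label{eqVector}
\one_{N_x}-2\cdot\one_Z+\sum_{c\in V(C)\setminus Z}\one_{N(c)\setminus V(C)}
+\sum_{\text{cells }f}\big(\one_f-\one_{\mathrm{head}(f)}\big)
+\sum_{y\in Y}\big(\one_{N(y)\setminus D(y)}+|D(y)|\one_y\big).
\end{equation}
We need it to be at most the vector $a$ that equals $b$ on $V(C)$ and $10$ elsewhere.

For $S\subseteq V$, write $X=S\cap V(C)$ and $I=S\setminus V(C)$, and let $e(S)$ count the edges of $B[S]$ that are not on $C$. For $y\in V\setminus S$, define
\[\cost(y)=\begin{cases}|N(y)\cap S|-\tau_y(S)&\text{if }y\in Y,\\ |N(y)\cap I|&\text{if }y\in V(C)\setminus Z,\end{cases}\]
and put
\[\Phi(S)=|N_x\cap S|+2e(S)+\sum_{\text{cells }f}\max\{|f\cap S|-1,0\}+\sum_{y\in V\setminus S}\cost(y).\]
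Lemma \ref{lemCount} below shows that $\Phi(S)\le a(S)$ for all $S$.

Let $g(S)$ be the sum over $S$ of the vector (\ref{eqVector}) with all debts empty and the cell terms omitted, plus $\sum_f\max\{|f\cap S|-1,0\}$, minus $a(S)$. Then $g$ is supermodular. A vertex of $Z\cap S$ has at most two neighbors in $X$, and these are offset by the term $-2\cdot\one_Z$. Hence
\[g(S)-\sum_{y\in Y\setminus S}\tau_y(S)\le\Phi(S)-a(S)\le0.\]
Take the matroids $M_y$ of Lemma \ref{lemSelect}. We apply Theorem \ref{thmEdmonds} to the following supermodular functions:
\begin{itemize}
\item the modular function given by the first three terms of (\ref{eqVector});
\item for each cell $f$, the function $\max\{|f\cap S|-1,0\}$;
\item for each $y\in Y$, the function equal to $|N(y)\cap S|$ if $y\in S$ and to $|N(y)\cap S|-c_y(S)$ otherwise.
\end{itemize}
The vector obtained for a cell $f$ is $\one_f-\one_h$ for some $h\in f$, which we make its head. The vector obtained for $y$ is $\one_{N(y)\setminus D}+|D|\one_y$ for an independent set $D$ of $M_y$, which we make its debt. Thus (\ref{eqVector}) is at most $a$.

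If $x\in V(B)$, we are done. Otherwise, the cell of $T$ and the term $\one_{N_x}$ together contribute $1,2,2$ to the corners of $T$. We apply the induction hypothesis to $T$ with this budget.
\end{proof}

\section{The counting inequality}\label{secCount}

In this section, we keep the notation from the proof of Lemma \ref{lemOpen} and establish the inequality that was used there. Define $\beta(X)$ for $X\subseteq V(C)$ by the following table.
\[
\begin{array}{c|ccccccc}
X&\emptyset&\text{one}&\text{two adjacent}&\text{two opposite}&\text{three corners}&\text{whole}&\text{whole}\\
&&\text{corner}&\text{corners}&\text{corners}&\text{of a $4$-cycle}&\text{triangle}&\text{$4$-cycle}\\ \hline
\beta(X)&0&1&3&4&6&5&9
\end{array}
\]
Every budget satisfies $b(X)\ge\beta(X)$, so the next lemma gives $\Phi(S)\le a(S)$.

\begin{lemma}\label{lemCount}
Every $S\subseteq V$ satisfies $\Phi(S)\le10|I|+\beta(X)$.
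\end{lemma}
\begin{proof}
We first record some costs. Let $y\in Y\setminus S$ have $d\ge1$ neighbors in $S$. Then $\cost(y)\le d-1$, and $\cost(y)=0$ if these neighbors form a member of $\mathcal F_y$. If $d=3$ and the neighbors contain a path on three vertices, or if $d=4$ and they contain a $4$-cycle, then they form a tame set, so $\cost(y)\le d-2$. Adding a vertex other than $y$ to $S$ never lowers $\cost(y)$.

\emph{Step 1: Reductions.} Suppose that a corner $z\notin S$ has $k\ge1$ neighbors in $I$. Adding $z$ to $S$ raises $2e(S)$ by $2k$, raises the terms of at least $k+1$ cells, and removes $\cost(z)$. We have $\cost(z)\le k$ unless $z\in Z$ and both its neighbors on $C$ are in $S$, in which case $\cost(z)\le k+1$. If $k=1$ in this last case, then either the neighbor in $I$ is adjacent to both neighbors on $C$, so that $\cost(z)\le1$, or the term of a third cell rises. Hence $\Phi$ always rises by at least $3$, whereas $\beta$ rises by at most $3$. We may thus assume that
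\begin{equation}\label{eqCorner}
\text{no corner outside $S$ has a neighbor in $I$.}
\end{equation}

If $|S|\le1$, then $\Phi(S)\le|S|$. If $S$ is an edge, then $\Phi(S)\le3$ when the edge is on $C$, and $\Phi(S)\le6$ otherwise. If $C$ is a triangle and $S=V(C)$, then all costs vanish and $\Phi(S)\le2+3$. We exclude these cases from now on. Since $B$ contains a $K_4$ only if $B=K_4$, it follows that no vertex of $B-S$ is adjacent to all of a triangle in $S$.

\emph{Step 2: Common neighbors.} Let $u,v\in V$ be nonadjacent, with common neighbors $z_1,\dots,z_n$. If $j\ge i+2$, then by the construction of $B$, the cycle $uz_ivz_j$ either encloses $x$ or has the chord $z_iz_j$ on its outside. Such a chord lies in a triangle enclosing $u$ or $v$, and that triangle must be $C$. Hence, when $n\ge3$, one of the following holds.
\begin{enumerate}
\item[(P1)] $n=3$, $z_2\ne x$, and $C$ is a triangle formed by $z_1$, $z_3$, and one of $u,v$.
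\item[(P2)] $n=3$ and $z_2=x$.
\item[(P3)] $x$ lies inside a cycle $uz_ivz_{i+1}$ with $i\le2$ and $n-i\le2$.
\end{enumerate}

\emph{Step 3: An auxiliary plane graph.} We build a plane multigraph $J$ on $S$. It contains the edges of $B[S]$, which we call \emph{solid}, together with \emph{dashed} edges drawn as follows. Here $y$ ranges over $V(B)\setminus S$, and if $x\in V(B)$ we put $\cost(x)=|N_x\cap S|$.
\begin{itemize}
\item If $y$ has exactly two neighbors in $S$ and they are nonadjacent, we join them by a dashed edge running through $y$, and we call $y$ a \emph{link}.
\item If $y$ has at least three neighbors in $S$, we draw a polygon around $y$ through these neighbors in cyclic order. Two consecutive neighbors that are adjacent form a face of $B$ with $y$, and we use their solid edge. Every other side is a dashed edge running close to the two edges at $y$. The face inside the polygon is the \emph{star} of $y$.
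\item If a diagonal is contained in $S$ and its quadrangle has a corner outside $S$, we draw the diagonal as a dashed edge.
\end{itemize}
Dashed edges join only nonadjacent vertices. Whenever two dashed edges bound an inner face of length two with no vertex of $S$ inside, we merge them. We call the resulting dashed edges of $J$ \emph{bands}.

An \emph{ear} is an inner face of $J$ whose whole boundary consists of two solid edges and one band. Its \emph{tip} is the common end of the solid edges. An ear may be a star. The \emph{members} of a band are the vertices $y$ that contributed a dashed edge to it, together with the tips of the ears it bounds. The members of a band $uv$ are consecutive common neighbors $z_i,\dots,z_j$ of $u$ and $v$, and each diagonal merged into it lies between two consecutive members. If $j\ge i+2$, we call the interior of $uz_ivz_j$ the \emph{disk} of the band. These disks are pairwise disjoint and contain no vertex of $S$.

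The \emph{value} of a band is the number of diagonals merged into it, plus the following amount for each member: its cost if it is a link, $1$ if it is the center of a star, and $\frac12$ if it is a tip. The \emph{excess} of a band is its value minus $3$.

The value of a face of $J$ is $2$ for each solid side and $\frac32$ for each band side, with the following corrections for inner faces. We subtract $1$ if it is a triangular face of $B$ with all corners in $S$, and we add $2$ if it is a quadrangle of $B$ with all corners in $S$. For the star of $y$, we add $\cost(y)$ and subtract the number of band sides. For an ear, we also subtract $\frac12$. Let $\ell(F)$ be the number of sides of a face $F$, increased by $2$ for each boundary component after the first. The excess of $F$ is its value minus $5(\ell(F)-2)$.

Put $\lambda=0$ if $x$ is a link or the center of a star, and $\lambda=|N_x\cap S|$ otherwise. Let $e_C(X)$ count the edges of $C$ within $X$. A solid edge receives $4$ from its two sides, which accounts for its share of $2e(S)$ and its two cells; for an edge of $C$, this is too large by $3$. Euler's formula gives $\sum_F(\ell(F)-2)=2|S|-4$. Hence
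\begin{equation}\label{eqEuler}
\Phi(S)-10|I|=10|X|-20-3e_C(X)+\varepsilon+\Sigma,
\end{equation}
where $\varepsilon$ is the excess of the outer face, and $\Sigma$ is $\lambda$ plus the total excess of all inner faces and all bands.

\emph{Step 4: Inner faces.} An inner face that is not a star has excess at most $0$. Indeed, its value is at most $5$ if $\ell=3$, at most $10$ if $\ell=4$, and at most $2\ell$ otherwise.

The star of $y$, with $r$ solid sides, has value $2r+\frac12(\ell-r)+\cost(y)$, less $\frac12$ if it is an ear. The case $\ell=r=3$ was excluded in Step 1. For $y\ne x$ we have $\cost(y)\le\ell-1$, and $\cost(y)\le\ell-2$ when $(\ell,r)$ is $(3,2)$ or $(4,4)$. The value is therefore at most $5$ if $\ell=3$, at most $10$ if $\ell=4$, and at most $3\ell-1$ otherwise, so the excess is at most $0$. The same formula with $\cost(x)=\ell$ shows that the star of $x$ has excess at most $2$.

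\emph{Step 5: Bands.} Call a band \emph{special} if $x$ is one of its links or lies in its disk. At most one band is special. Call a band a \emph{rim band} if one of its members is a corner $d\notin S$ of $C$. By (\ref{eqCorner}), $C$ is then a $4$-cycle, and $d$ is a link between its two neighbors on $C$. If $d\notin Z$, its cost is $0$. If $d\in Z$, it is designated for any diagonal next to it in the band. Hence
\begin{equation}\label{eqRim}
\text{$d$ and the diagonal next to it, if there is one, together contribute at most $1$.}
\end{equation}

A non-special band with at most two members has value at most $3$, and at most $2$ if it is a rim band. A non-special band with more members has type (P1), and its members $z_1,z_3$ are tips by (\ref{eqCorner}). If it has two diagonals, then $z_2$ is a designated link of cost $0$. Its value is thus at most $3$ in all cases. So each non-special band has excess at most $0$, and each non-special rim band has excess at most $-1$.

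Let $\Sigma_x$ be the sum of $\lambda$ and the excesses of the star of $x$ and of the special band, where these exist. We claim that $\Sigma_x\le3$, and that $\Sigma_x\le2$ if the special band is a rim band.

If $x$ is the center of a star, then a special band must have type (P2), and the star is an ear of this band. The band has value at most $\frac12+1+2$, or $\frac12+1+1$ for a rim band. The claim follows from Step 4.

If $x$ is a link, then its band has value at most $2+2+2$, or $1+2+2$ for a rim band, and the claim follows.

In the remaining case, $N_x\cap S$ is a clique and $\lambda\le3$, so we may assume that a special band exists. It has type (P3). Thus $x$ divides it into two \emph{halves}, each with one or two members and at most one diagonal. If a member next to $x$ is a tip, then its half has value $\frac12$ and $\lambda\le2$. The other half has value at most $3$, or at most $2$ for a rim band, and the claim follows.

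Otherwise $\lambda\le1$. A half without a diagonal has value at most $2$. In a half with a diagonal, the member nearer to $x$ is a link, and this link is designated unless the other member is a designated vertex of $Z$. Hence each half has value at most $2$, except that a half whose tip is such a vertex of $Z$ may have value $\frac52$. This gives $\Sigma_x\le3$. For a rim band with $d\in Z$, the exception cannot occur, because the corner opposite to $d$ is not in $Z$. For a rim band with $d\notin Z$, the half containing $d$ has value at most $1$. In both cases $\Sigma_x\le2$, proving the claim.

Altogether, if $J$ has $s$ rim bands, then $\Sigma\le3-s$.

\emph{Step 6: The outer face.} We substitute this bound into (\ref{eqEuler}).
\begin{itemize}
\item If $X$ is a whole triangle, then $\varepsilon=1$, and $\Phi(S)-10|I|\le1+1+3=5$.
\item If $X$ is a whole $4$-cycle, then $\varepsilon=-2$, and we obtain $8-2+3=9$.
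\item If $X$ consists of three corners of a $4$-cycle, then $\varepsilon=\frac12$ and $s=1$. We obtain $4+\frac12+2$, and hence $6$, since $\Phi(S)$ is an integer.
\item If $X$ consists of two opposite corners and $I\ne\emptyset$, then $\varepsilon=3$ and $s=2$, and we obtain $0+3+1=4$.
\item If $X$ consists of two adjacent corners, then $\varepsilon\le3$, as $S$ is not an edge. We obtain $-3+3+3=3$.
\item If $|X|\le1$, then again $\varepsilon\le3$, and we obtain a negative number.
\end{itemize}
It remains to treat the case that $S$ itself consists of two opposite corners. Then $J$ is a single band, $\lambda\le1$, and $\Phi(S)$ is the value of the band plus $\lambda$. If the band has two members, then $\Phi(S)\le3$. In type (P2), (\ref{eqRim}) gives $\Phi(S)\le1+2+1$. In type (P3), at most one of the two corners outside $S$ is in $Z$, so the halves have values at most $2$ and $1$ in some order, and again $\Phi(S)\le4$.
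\end{proof}

\section{Bounding $\col_g$ and $\chi_g$ for planar graphs}\label{secProof}

We can now describe Alice's strategy.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Initially, the frame is the outer triangle, and the position is safe. We first show that after any vertex $x$ is marked in a safe position, there is a nearly safe position.

\emph{Case 1: $x$ is in the frame.} By Observation \ref{obsMark}, we have $w\le10+\one_{D(x)}$. If $D(x)$ had form (D1), the position is nearly safe. Otherwise, two vertices of $D(x)$ now form a cell, namely the cell of the witness in case (D2) and a diagonal in case (D3). Changing the head of this cell puts both of their extra units on one of them, and the position is nearly safe.

\emph{Case 2: $x$ lies in a fresh face bounded by $C$.} Restore the marked corners to the cells of this face, keeping the existing heads and choosing heads for cells that were empty. For each corner $c$, let $h(c)$ be the number of these cells that contain $c$ and are not headed by $c$. By Lemma \ref{lemOpen}, if the face is not a witness, it suffices to find a budget of the form $h+2\cdot\one_u+\one_v$ with $u,v$ equal or adjacent.

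If $C$ is a triangle, let $u$ be the head of its cell and $v$ another corner. Suppose that the face is the witness of a debt $D(y)$. There is only one such $y$, since every triangle in $N_G(y')$ through $y$, for another corner $y'$ of $C$, lies in the closed disk bounded by $D(y)$ and so cannot enclose $y'$. Choose $v$ so that $y\in\{u,v\}$, and delete the other vertex of $\{u,v\}$ from $D(y)$ before applying Lemma \ref{lemOpen}. The face is then no longer a witness. The deletion moves one unit from $y$ to the other end of $uv$, so the resulting position is still nearly safe.

If $C$ is a $4$-cycle, then $0\le h\le3$ and $h(V(C))=6$. The two diagonals have $h$-sums $s$ and $6-s$, where $1\le s\le3$. On each diagonal, select a corner with the smaller value of $h$. If $s=1$, add $3$ to the selected corner of the first diagonal. If $s\ge2$, add $2$ to that corner and $1$ to the other selected corner. In each case, all values are now in $\{1,2,3\}$, and the diagonal sums are $4$ and $5$ in some order. This is a budget of the required form.

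\emph{Case 3: $x$ lies in a split face $pqr$.} Let $x_0$ be the previously marked vertex inside the face, and suppose that $x$ lies inside $x_0pq$. Add $x_0$ to the frame. The faces $x_0pr$ and $x_0qr$ give the cells $\{p,r\}$ and $\{q,r\}$, with marked vertices deleted. If such a cell has two vertices, we head it by the old head of $pqr$ when it contains that vertex, and by $r$ otherwise. These two cells contribute no more to any weight than the old cell did. Now apply Lemma \ref{lemOpen} to $x_0pq$, with budget $2$ at $x_0$ and $p$ and budget $1$ at $q$. The resulting position is nearly safe.

After each move of Bob, Alice makes this update and then uses Corollary \ref{corReply} to return to a safe position. If $A$ is empty on her turn, as it is when she starts the game, she marks any vertex and performs the update of Case 2 or Case 3. All corners of the face are marked in that situation, so the new position is safe.

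In a safe position, each vertex of $A$ has at most $10$ marked neighbors, and each unmarked vertex outside the frame has at most $4$. Bob's move adds at most one. Hence no unmarked vertex ever has $12$ marked neighbors, whichever player starts.
\end{proof}

Since Theorem \ref{thmMain} allows Bob to start, it can be combined with the method of Bradshaw. By \cite[Corollary 2.2]{Bradshaw}, a graph with a proper $k$-coloring in which every bicolored subgraph has $\col_g^B\le t$ has game chromatic number at most $k((k-1)(t-1)+1)$. Taking $t=12$ improves the bound $k(15k-13)$ of \cite{Bradshaw} as follows.

\begin{corollary}
If $G$ has a proper $k$-coloring whose bicolored subgraphs are all planar, then $\chi_g(G)\le k(11k-10)$.
\end{corollary}

\section{Conclusion}\label{secCon}

Theorem \ref{thmMain} and the construction of Wu and Zhu \cite{WZ} leave two possible values for the largest game coloring number of a planar graph, and we have not decided between them. The number $10$ in the definition of a safe position cannot simply be lowered. In a triangulation with $n$ vertices, each edge and each face contributes $2$ to the total weight, which is therefore $10n-O(1)$. A proof of the bound $11$ would thus need a different way of accounting for the faces.

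\begin{question}
Is there a planar graph with game coloring number $12$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Bodlaender} H.~L. Bodlaender, On the complexity of some coloring games, \emph{Internat. J. Found. Comput. Sci.} 2 (1991), 133--147.
\bibitem{Bradshaw} P. Bradshaw, Graph colorings with restricted bicolored subgraphs: II. The graph coloring game, arXiv:2008.13275.
\bibitem{DZ} T. Dinski and X. Zhu, A bound for the game chromatic number of graphs, \emph{Discrete Math.} 196 (1999), 109--115.
\bibitem{Edmonds} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.
\bibitem{FKK} A. Frank, T. Kir\'aly, and Z. Kir\'aly, On the orientation of graphs and hypergraphs, \emph{Discrete Appl. Math.} 131 (2003), 385--400.
\bibitem{Gardner} M. Gardner, Mathematical games, \emph{Scientific American}, April 1981.
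\bibitem{Haxell} P.~E. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995), 245--248.
\bibitem{Kierstead} H.~A. Kierstead, A simple competitive graph coloring algorithm, \emph{J. Combin. Theory Ser. B} 78 (2000), 57--68.
\bibitem{KT} H.~A. Kierstead and W.~T. Trotter, Planar graph coloring with an uncooperative partner, \emph{J. Graph Theory} 18 (1994), 569--584.
\bibitem{KY} H.~A. Kierstead and D. Yang, Very asymmetric marking games, \emph{Order} 22 (2005), 93--107.
\bibitem{MSZ} Y. Mou, Q. Sun, and C. Zhang, The game chromatic number of generalized Mycielski graphs of paths and cycles, arXiv:2609.02283.
\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\bibitem{WZ} J. Wu and X. Zhu, Lower bounds for the game colouring number of partial $k$-trees and planar graphs, \emph{Discrete Math.} 308 (2008), 2637--2642.
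\bibitem{Zhu19} X. Zhu, The game coloring number of planar graphs, \emph{J. Combin. Theory Ser. B} 75 (1999), 245--258.
\bibitem{Zhu17} X. Zhu, Refined activation strategy for the marking game, \emph{J. Combin. Theory Ser. B} 98 (2008), 1--18.
\end{thebibliography}

\end{document}
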